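\documentclass[leqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
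\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Tensor product varieties and Weyl modules]{Tensor product varieties and Weyl modules \\ ADE case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malkin proved that the irreducible components of the tensor product and multiplicity varieties of an ADE Lie algebra $\g$ describe the decomposition of tensor products of $\g$-crystals. In this paper the decomposition is extended from the irreducible components to the whole rational Borel--Moore homology. Irreducible representations are replaced by Weyl modules over the current algebra $\g[t]$, and the multiplicity space by its derived functor. It is shown that the homology of every multiplicity variety is mixed Tate, and that its weight graded pieces are the $\Tor$ groups between a global Weyl module and a tensor product of explicit complexes of Weyl modules. The part of degree zero is Malkin's formula for the number of components. The proof uses a stabilization theorem for the strata of quiver varieties and for the extensions between their intersection complexes.
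\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsubsection{}
This paper computes all the Betti numbers and mixed Hodge numbers of the tensor product varieties and multiplicity varieties introduced by Malkin \cite{M1}.

\subsubsection{}
Let $\g$ be a simple Lie algebra of type ADE. Fix dominant weights $\mu^k\le d^k$ for $k=1,\dots,n$, and put $d=d^1+\dots+d^n$. These data determine Nakajima's varieties $\fM(d^k,\mu^k)$, a tensor product variety $\fT$, and a multiplicity variety $\fS(\mu^0)$ for each dominant $\mu^0\le d$. The variety $\fT$ is partitioned into pieces $\fT(\mu^0)$ fibered over the $\fS(\mu^0)$. The definitions are recalled in \ref{TS}. In \cite{M1} a pair $(d,\mu)$ is regarded as a weight of a reductive extension of $\g$. For $\g$ itself the case $d^k=\mu^k$ suffices.

The main theorem of \cite{M1} concerns two bijections between sets of irreducible components,
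\[
\prod_k \Irr\fM(d^k,\mu^k)\xleftarrow{\ \alpha_n\ }\Irr\fT
\xrightarrow{\ \beta_n\ }\bigsqcup_{\mu^0}\Irr\fS(\mu^0)\times\Irr\fM(d,\mu^0).
\]
It states that $\beta_n\alpha_n^{-1}$ decomposes a tensor product of crystals into a direct sum. Consequently, if $L(\mu)$ denotes the irreducible $\g$-module with highest weight $\mu$,
\begin{equation}\label{Malkin}
|\Irr\fS(\mu^0)|=\dim\Hom_\g\bigl(L(\mu^0),L(\mu^1)\otimes\dots\otimes L(\mu^n)\bigr).
\end{equation}

\subsubsection{}\label{IntroTheorem}
For a variety $X$ of pure dimension $m$ put
\[
\sH_l(X)_s=\gr^W_{2(s-m)}H^{BM}_{2(m-s)+l}(X,\Q),
\]
and call $s$ the \emph{degree}. For a disjoint union of such varieties take the direct sum. The space $\sH_0(X)_0$ has the basis $\Irr X$, and the spaces $\sH_l(X)_s$ together account for all of the homology of $X$.

Let $\WW(\mu)$ and $W(\mu)$ be the global and the local Weyl modules over $\g[t]$, and let $A_\mu$ be the highest weight space of $\WW(\mu)$, which is a polynomial ring. To a pair $\mu\le d$ attach the complex of graded $\g[t]$-modules
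\[
\cW(d,\mu)=\WW(\mu)\otimes_{A_\mu}\bigl(\WW(\mu)\otimes^{L}_{\g[t]}W(d)^\vee\bigr)\sh{\tfrac12(|d|^2-|\mu|^2)}
\]
(see \ref{Modules}--\ref{Complexes} for the notation). The main result is the following theorem (cf.\ Theorem \ref{Main}).

\begin{theorem}
Let $\cW=\cW(d^1,\mu^1)\otimes\dots\otimes\cW(d^n,\mu^n)$. The homology of $\fT$ and of $\fS(\mu^0)$ is mixed Tate, and for every $l$ there are degree preserving isomorphisms
\begin{align*}
\sH_l(\fT)&\cong H_l(\cW),\\
\sH_l(\fT(\mu^0))&\cong\WW(\mu^0)\otimes_{A_{\mu^0}}\sH_l(\fS(\mu^0)),\\
\sH_l(\fS(\mu^0))&\cong\Tor_l\bigl(\WW(\mu^0),\cW\bigr).
\end{align*}
The first two are isomorphisms of $\g[t]$-modules.
\end{theorem}

The first two isomorphisms extend $\alpha_n$ and $\beta_n$. The third one is the heart of the theorem. Its part of degree zero is \eqref{Malkin}.

\subsubsection{}
The varieties $\fS(\mu^0)$ lie in the strata $Z_d^\mu$ of the affine quiver variety $Z_d$. The idea of the proof is to turn a projective resolution of $\WW(\mu)$ into a resolution of the constant sheaf on $Z^\mu_d$ by intersection complexes. The difficulty is that the cohomology of the strata is not pure, so the groups containing the obstructions need not vanish. It is overcome by embedding $Z_d$ as a transversal slice into $Z_{d'}$ with $d'$ large. The structure of the level one representations of the affine Lie algebra implies that the strata of $Z_{d'}$ are pure in any prescribed range of weights. The resolution is constructed there and then restricted.

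\subsubsection{}
The complex $\cW(\mu,\mu)$ is a resolution of $W(\mu)$. This gives the following corollary (cf.\ \ref{Cor}).

\begin{corollary}
If $d^k=\mu^k$ for all $k$, then
\[
\sH_l(\fS(\mu^0))\cong\Tor_l\bigl(\WW(\mu^0),\,W(\mu^1)\otimes\dots\otimes W(\mu^n)\bigr).
\]
\end{corollary}

The case $n=1$ of the theorem gives the cohomology of all of Nakajima's varieties $\fM_0^{reg}(v,w)$ of finite type.

\subsubsection{}
Section \ref{SWeyl} reviews Weyl modules. Section \ref{SGeom} recalls the varieties and constructs the homological forms of $\alpha_n$ and $\beta_n$. Section \ref{SStab} contains the stabilization results and the proof of the main theorem. The Appendix gives the stable $\Ext$ groups between intersection complexes, and an example.

\subsubsection{}
The crystal theorem for $d^k=\mu^k$ was found independently by Nakajima \cite{N3}, for all symmetric Kac--Moody algebras. Crystals of irreducible components have since been constructed for quivers with loops \cite{Bo} and in symmetrizable types \cite{HJV}. Malkin \cite{M2} showed that the number of $\mathbb F_q$-points of a multiplicity variety is a polynomial in $q$. Such a count sees only alternating sums over $l$, and cancellation already occurs for $GL_3$, which is a multiplicity variety for $\mathfrak{sl}_2$. The author does not know of an earlier general computation of the homology of multiplicity varieties below the top degree.

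More is known about $\fT$. For $d^k=\mu^k$ its equivariant $K$-theory is described in \cite{N3}, and the first isomorphism of the theorem is then essentially a specialization of the coproduct of Maulik--Okounkov \cite{MO} and Nakajima \cite{N4}. A direct proof of the relative form needed here is given in \ref{First}. The idea of generating the homology from a closed attracting set is taken from \cite{N3}.

\subsubsection{}
The use of weights to compare sheaves on strata with standard modules is due to Kato \cite{Ka}, and Fujita \cite{Fu} related this theory to Weyl modules and certain graded quiver varieties. These arguments assume that the strata are finitely many orbits of a group, which is not the case here. For example, if $\g$ has type $D_4$ and $d$ is the highest root, then $Z_d$ is a Kleinian singularity, the framing group acts trivially, and the open stratum has nonzero $H^3$. The induction in \ref{StableStrata} follows the pattern of the Atiyah--Bott perfection argument, and the towers in \ref{Towers} are modelled on Adams resolutions.

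\subsubsection{}
The ADE assumption is used in an essential way, and nothing is claimed for other graphs. Torsion in homology and the extensions between the weight graded pieces are not determined. Compatibility with Kashiwara's operators is not reproved.

Varieties are complex. Homology, sheaves, Lie algebras and their modules are taken over $\Q$, with $\g$ split.

\tableofcontents

\section{Weyl modules}\label{SWeyl}

\subsection{Graded modules}\label{Modules}
Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ have Chevalley generators $e_i,h_i,f_i$ ($i\in I$). Roots have square length $2$, and
\[
\delta(d,\nu)=\tfrac12(|d|^2-|\nu|^2).
\]
A \emph{module} is a $\mathbb Z$-graded $\g[t]$-module, with $\deg t=1$, whose graded pieces are finite dimensional and vanish in sufficiently negative degrees. Weight spaces are denoted by $M^\nu$, and $M\sh r_s=M_{s-r}$.

Let $\sigma$ be the anti-involution exchanging $e_it^r$ and $f_it^r$. It is used to define the action on the graded dual $M^\vee$, and to regard the first factor of $M\otimes_{\g[t]}M'$ as a right $U(\g[t])$-module.

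The modules $P(\lambda)=U(\g[t])\otimes_{U(\g)}L(\lambda)$ are projective, and
\[
P(\lambda)\otimes_{\g[t]}M=\Hom_\g(L(\lambda),M).
\]
Every module $M$ has a minimal resolution $Q_\bullet$ by direct sums of modules $P(\lambda)\sh r$. If $M$ lives in degrees $\ge0$, then $Q_m$ lives in degrees $\ge m$. For a module or a complex of modules $X$ put $\Tor_l(M,X)=H_l(Q_\bullet\otimes_{\g[t]}X)$. This is a relative Lie algebra homology group of the pair $(\g[t],\g)$, and it can be computed by resolving either argument.

\subsection{Global and local Weyl modules}\label{Weyl}
The global Weyl module $\WW(\mu)$ is the quotient of $P(\mu)$ by the relation $\mathfrak n[t]w_\mu=0$, where $w_\mu\in L(\mu)$ is a highest weight vector. Its weight space $A_\mu=\WW(\mu)^\mu$ is a quotient algebra of $U(\mathfrak h[t])$, and acts on $\WW(\mu)$ by module endomorphisms. The local Weyl module is $W(\mu)=\WW(\mu)\otimes_{A_\mu}\Q$. It is finite dimensional \cite{CP}. For any module $M$ put
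\[
T_\mu M=\WW(\mu)\otimes_{\g[t]}M=(M/\mathfrak n^-[t]M)^\mu .
\]

Fix monomials $\mathsf f_b$ in the $f_it^r$ such that the vectors $\mathsf f_bw_\mu$ form a basis of $W(\mu)$, and let $r_b$ be the degree of $\mathsf f_b$. The following results are known.

\begin{theorem}\indent\par
\begin{enumerate}
\item \cite{CL,FL} The vectors $\mathsf f_bw_\mu$ form a basis of $\WW(\mu)$ over $A_\mu$.
\item \cite{CI} The module $P(\lambda)$ has a filtration by the modules $\WW(\mu)\sh r$, in which $\WW(\mu)\sh r$ occurs $[W(\mu)_r:L(\lambda)]$ times.
\item \cite{CI,Kl} The group $\Tor_l(\WW(\lambda),W(\mu))$ is $\Q$, placed in degree $0$, if $l=0$ and $\lambda=\mu$. Otherwise it is zero.
\end{enumerate}
\end{theorem}

Part (c) is usually stated in the dual form, with $\Ext$ (cf.\ \cite[Section 2]{KL}).

The kernel of $W(\lambda)\to L(\lambda)$ has only weights smaller than $\lambda$. So (c) and induction on $\lambda$ show that $\Tor_\bullet(\WW(\mu),L(\lambda))$ has finite total dimension, vanishes for $\lambda<\mu$, and equals $\Q$ for $\lambda=\mu$. In particular, for each $\lambda$ only finitely many summands $P(\lambda)\sh r$ occur in the minimal resolution of $\WW(\mu)$.

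\subsection{The complexes $\cW(d,\mu)$}\label{Complexes}
Let $\mu\le d$ be dominant weights, and let $Q_\bullet$ be the minimal resolution of $W(d)^\vee$. Put
\[
\cW(d,\mu)=\WW(\mu)\otimes_{A_\mu}T_\mu Q_\bullet\,\sh{\delta(d,\mu)},
\]
with $\g[t]$ acting on the first factor. If $d=\mu$, then by the end of \ref{Weyl} the homology of $T_\mu Q_\bullet$ is $\Q$. Since $\WW(\mu)$ is free over $A_\mu$, the complex $\cW(\mu,\mu)$ is a resolution of $W(\mu)$.

\subsection{Level one}\label{LevelOne}
Fix a coset of the root lattice in the weight lattice. Let $\varpi$ be its smallest dominant weight, and put $\epsilon(\nu)=\delta(\nu,\varpi)$. Order the dominant weights of the coset in a sequence $\preceq$ along which $\epsilon$ does not decrease. This order refines the dominance order. A statement is said to hold for \emph{large} $d$ if it holds for all dominant $d\ge d_0$, for some $d_0$ in the coset.

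Let $\mathbb L$ be the corresponding level one integrable highest weight representation of the affine Lie algebra, with highest weight vector in degree $0$. Its dual $\VV=\mathbb L^\vee$ is a module living in degrees $\ge0$. Let $\VV_{\succeq\mu}$ (resp.\ $\VV_{\succ\mu}$) be the submodule generated by the $\VV^\nu$ with $\nu\succeq\mu$ (resp.\ $\nu\succ\mu$).

\begin{proposition}\indent\par
\begin{enumerate}
\item The module $W(d)^\vee\sh{\epsilon(d)}$ is a quotient of $\VV$. Given $N$, the kernel lives in degrees $>N$ for large $d$.
\item The module $\VV_{\succeq\mu}$ lives in degrees $\ge\epsilon(\mu)$, and $\VV_{\succeq\mu}/\VV_{\succ\mu}\cong\WW(\mu)\sh{\epsilon(\mu)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 7]{FL}, $W(d)\sh{-\epsilon(d)}$ is the Demazure submodule of $\mathbb L$ generated by the extremal vector of weight $d$. These submodules increase with $d$ and exhaust $\mathbb L$. This gives (a).

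Part (b) is due to Cherednik--Feigin \cite{CF} and Kato--Loktev \cite{KL}. By \cite{FK}, $\VV^\nu$ is free over $U(t\mathfrak h[t])$ on one generator of degree $\epsilon(\nu)$. In $\VV/\VV_{\succ\mu}$ the generator of weight $\mu$ is killed by $\mathfrak n[t]$, so $\VV_{\succeq\mu}/\VV_{\succ\mu}$ is a quotient of $\WW(\mu)\sh{\epsilon(\mu)}$. The graded character of $\VV$ is the sum of the graded characters of all the $\WW(\mu)\sh{\epsilon(\mu)}$ \cite{CF,KL}. Hence none of these quotients is proper.
\end{proof}

\section{Nakajima varieties and tensor product varieties}\label{SGeom}

\subsection{Quiver varieties}\label{Quiver}
An ADHM datum $M=(V,D,x,p,q)$ (cf.\ \cite[2.2]{M1}) is regarded as a representation of the framed double quiver with the ADHM relations. So ADHM data form an abelian category. Put $d=\sum(\dim D_i)\omega_i$, and call $\nu=d-\sum(\dim V_i)\alpha_i$ the weight of $M$.

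Let $S_i$ be the datum with $D=0$ and $V=V_i=\C$. Every datum with $D=0$ is an iterated extension of the $S_i$. Hence $M$ is stable if and only if $\Hom(M,S_i)=0$ for all $i$, and $\ast$-stable if and only if $\Hom(S_i,M)=0$ for all $i$.

Fix $D$. Let $\fM_d^\nu$ be the moduli space of stable data of weight $\nu$, and put $\fM_d=\bigsqcup_\nu\fM_d^\nu$. Let $\pi:\fM_d\to Z_d$ be the projective morphism to the affine quiver variety. As in \cite{Lu} and \cite[Appendix]{M1}, the point $\pi(M)$ is identified with the collection of all path operators $qx_{h_1}\cdots x_{h_r}p$ on $D$. It determines, and is determined by, the quotient of $M$ by its largest subobject with $D=0$. The following facts are due to Nakajima \cite{N1,N2}.
\begin{itemize}
\item The variety $\fM_d^\nu$ is empty, or smooth, connected and symplectic of dimension $2\delta(d,\nu)$ (for connectedness, due to Crawley-Boevey, see \cite[2.3]{M1}). The inclusion $\pi^{-1}(0)\subset\fM_d$ is a homotopy equivalence.
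\item The variety $Z_d$ is the union of nonempty strata $Z_d^\mu$ indexed by the dominant weights $\mu\le d$. The map $\pi$ identifies $Z^\mu_d$ with the $\ast$-stable locus in $\fM^\mu_d$.
\item The set $\bigcup_{\mu\ge\nu}Z^\mu_d$ is closed and contains $\pi(\fM_d^\nu)$. Over each stratum, $\pi$ is a topological fiber bundle.
\end{itemize}
The inclusion of $Z_d^\mu$ is denoted by $j_\mu$, or by $j$. Put $\fM(d,\mu)=\pi^{-1}(Z_d^\mu)$.

\subsection{Weights}\label{Weights}
Let $\cD(X)$ be the bounded derived category of mixed Hodge modules on $X$ \cite{Sa}, with Verdier duality $\mathbb D$. Put $K\sh r=K[2r](r)$. For $X$ smooth of dimension $2m$ put $\one=\one_X=\Q_X\sh m$. For a locally closed $Y\subset X$, let $K_Y$ denote the restriction of $K$ to $Y$, extended by zero.

The groups $\Hom^m(K,K')$ of morphisms of the underlying constructible complexes carry mixed Hodge structures. Put
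\[
\sH_l(K,K')_s=\gr^W_{2s}\Hom^{2s-l}(K,K'),\qquad l\in\mathbb Z,\quad s\in\tfrac12\mathbb Z .
\]
For each fixed $s$, a distinguished triangle gives a long exact sequence in $l$. A rational class of type $(s,s)$ in $\Hom^{2s}(K,K')$ is determined by its image in $\sH_0(K,K')_s$. It comes from a morphism $K\to K'\sh s$ in $\cD(X)$, because the category of mixed Hodge structures has cohomological dimension one. For smooth connected $X$ of even dimension, $\sH(X)=\sH(\one,\one)$ lives in degrees $\ge0$, and its part of degree $0$ is $\Q\cdot1$.

For a $\mathbb Z$-graded space $M$, the notation $\sH(K,K')\equiv_NM$ means the following. In all degrees $s\le N$, the groups $\sH_l(K,K')_s$ with $l\neq0$ vanish, and $\sH_0(K,K')_s$ has type $(s,s)$ and is isomorphic to $M_s$. If both sides are modules or complexes, the isomorphism is required to respect this structure modulo degrees $>N$. In this situation $W_{2s-1}\Hom^{2s}(K,K')=0$ for $s\le N$. So every element of $\sH_0(K,K')_s$ with $s\le N$ comes from a morphism in $\cD(X)$.

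\subsection{The action of the current algebra}\label{Action}
Put
\[
\cL=\cL_d=\bigoplus_\nu\cL^\nu,\qquad\cL^\nu=\pi_*\one_{\fM^\nu_d}.
\]
This complex is self-dual, and $\Hom^\bullet(\cL,\cL)$ is the convolution algebra of $\fM_d\times_{Z_d}\fM_d$ \cite[8.6]{CG}.

The Hecke correspondence $\fP_i^\nu\subset\fM_d^{\nu-\alpha_i}\times\fM_d^\nu$ parametrizes the exact sequences $0\to S_i\to M'\to M''\to0$ that are the identity on $D$. It is smooth and Lagrangian, and the class of its tangent bundle is a universal expression in the tautological bundles \cite[5.7]{N1}. Let $\mathcal E$ be the line bundle formed by the kernels $S_i$.

Send $e_it^r$ and $f_it^r$ to the correspondences $\sum_\nu\pm c_1(\mathcal E)^r\cap[\fP_i^\nu]$, read in the two directions. The signs may depend on $i$, $\nu$ and the direction, but not on $r$. Call such an assignment an \emph{admissible action} if it defines a homomorphism from $U(\g[t])$ to the $\mathrm{Aut}(D)$-equivariant convolution algebra, under which $\mathfrak h$ acts on $\cL^\nu$ by $\nu$.

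\begin{theorem}\indent\par
\begin{enumerate}
\item \cite[Section 4]{Va} Admissible actions exist.
\item \cite[Proposition 4.4]{KN} The homology of $\pi^{-1}(0)\subset\fM_d$ is isomorphic to $W(d)$.
\end{enumerate}
\end{theorem}

Here (a) is Varagnolo's theorem at $\hbar=0$. These references use the opposite stability condition, and one passes to it by transposing ADHM data.

Applying $\mathbb D$ to an admissible action and composing with $\sigma$ gives another admissible action, the \emph{transposed} one. Unless stated otherwise, everything below holds for every admissible action. For $K\in\cD(Z_d)$ put
\[
\Phi(K)=\sH(K,\cL).
\]
The algebra $\g[t]$ acts on $\Phi(K)$. The element $xt^r$ preserves $l$ and raises the degree by $r$.

\subsection{Adding a summand}\label{Summand}
Let $u$ be a dominant weight in the root lattice, so that $0\le u$. Let $R$ be the stable and $\ast$-stable datum representing a point $y\in Z_u^0$. The operation $M\mapsto M\oplus R$ defines closed embeddings
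\[
\iota:\fM^\nu_d\to\fM^\nu_{d+u},\qquad\iota:Z_d\to Z_{d+u},
\]
with $\iota^{-1}(Z^\mu_{d+u})=Z^\mu_d$. The first one has codimension $2c$, where $c=\delta(d+u,d)$ does not depend on $\nu$. Note that $d+u$ can be made arbitrarily large.

The datum $R$ gives a complex $V_i\to D_i\oplus\bigoplus_{i'}V_{i'}\to V_i$, where $i'$ runs over the neighbors of $i$. Its cohomology groups are $\Hom(S_i,R)$, $\Ext^1(S_i,R)\cong\Ext^1(R,S_i)^*$ and $\Hom(R,S_i)^*$. The outer two vanish by stability. The Euler characteristic vanishes because $R$ has weight $0$. Therefore
\begin{equation}\label{Acyclic}
\Hom(S_i,R)=\Ext^1(S_i,R)=\Ext^1(R,S_i)=\Hom(R,S_i)=0 .
\end{equation}

\begin{proposition}
One has $\iota^*\cL_{d+u}=\cL_d\sh c$ and $\iota^!\cL_{d+u}=\cL_d\sh{-c}$. Both functors take admissible actions to admissible actions.
\end{proposition}

\begin{proof}
A stable datum over a point of $\iota(Z_d)$ is an extension of some $M_0\oplus R$ by a datum with $D=0$. By \eqref{Acyclic} it has the form $M\oplus R$. Thus $\pi^{-1}(\iota Z_d)=\iota\fM_d$, and the two formulas follow by base change.

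Consider a family of sequences $0\to S_i\to M'\to M''\to0$ over $\C$ or over the dual numbers. Suppose that one of $M'$, $M''$ is the direct sum of a family with framing $D$ and the constant family $R$. By \eqref{Acyclic} the whole sequence is then the direct sum of a sequence with framing $D$ and the identity of $R$.

So, under either projection of a Hecke correspondence for $d+u$, the preimage of $\iota\fM_d$ is the Hecke correspondence for $d$, and the same holds for tangent spaces. Both have codimension $2c$, so the projection is transversal to $\iota\fM_d$. The operators of \ref{Action} are composed of a pull-back, a multiplication by a Chern class, and a Gysin map. These commute with transversal base change, also equivariantly. This proves the claim for $\iota^*$, and the claim for $\iota^!$ follows by duality.
\end{proof}

\subsection{The homological form of the second bijection}\label{Second}
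Let $\mu\le d$ be dominant, and put $\Delta_\mu=j_{\mu!}\one$. By base change $j^!\cL^\mu=j^*\cL^\mu=\one$, and $j^!\cL^\nu=j^*\cL^\nu=0$ unless $\nu\le\mu$. So the identity of $\one$ is a vector of weight $\mu$ in $\Hom^\bullet(\Delta_\mu,\cL)$ killed by $\mathfrak n[t]$. It defines a homomorphism from $\WW(\mu)$, which on the weight space $\mu$ is a ring homomorphism
\[
\chi:A_\mu\to H^\bullet(Z^\mu_d).
\]

The map $\chi$ does not depend on the admissible action. Indeed, $\chi(h_it^r)=e_it^r\circ f_i$ can change only by a sign independent of $r$. If $\mu(h_i)\ne0$, the case $r=0$ shows that this sign is $+1$. If $\mu(h_i)=0$, then $f_iw_\mu=0$.

\begin{proposition}\indent\par
\begin{enumerate}
\item For $z\in Z^\mu_d$ one has $\Phi(\Q_z)\equiv_NW(\mu)\sh{\delta(d,\mu)}$ for all $N$. The cohomology of the stalk $\cL_z$ is $W(\mu)^\vee\sh{-\delta(d,\mu)}$.
\item $\Phi(\Q_{Z_d})\equiv_NW(d)^\vee$ for all $N$.
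\item The elements $\mathsf f_b$ and $\sigma(\mathsf f_b)$ induce isomorphisms
\[
\bigoplus_b\one\sh{-r_b}\to j^!\cL,\qquad j^*\cL\to\bigoplus_b\one\sh{r_b}.
\]
\item For $G\in\cD(Z^\mu_d)$ there is a natural isomorphism of $\g[t]$-modules
\[
\WW(\mu)\otimes_{A_\mu}\sH(G,\one)\to\Phi(j_!G).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the following property of $z$: the homology of $\pi^{-1}(z)$ has dimension $\dim W(\mu)$, and is generated from the class of the point $z\in\fM_d^\mu$ by the operators $f_it^r$. This property does not depend on the signs. It does not depend on the point of the connected stratum $Z^\mu_d$, because the operators come from endomorphisms of local systems. By Proposition \ref{Summand} it holds for $z$ if and only if it holds for $\iota(z)$.

Choose $u$ such that $d+u-\mu$ is dominant. Then both $z\in Z_d$ and $0\in Z_\mu$ are mapped into $Z^\mu_{d+u}$ by embeddings of the type $\iota$. The property holds for $0\in Z_\mu$ by Theorem \ref{Action}, hence it holds for $z$.

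The class of the point $z$ has degree $\delta(d,\mu)$, and it is killed by $\mathfrak n[t]$ and $t\mathfrak h[t]$. This proves the first claim of (a). The second is dual to the first one for the transposed action. Part (b) follows, since $\pi^{-1}(0)\subset\fM_d$ is a homotopy equivalence.

By (a) the first map in (c) is an isomorphism on all costalks, hence an isomorphism. The second map is dual to the first one for the transposed action. The map in (d) is given by composition. It is bijective by (c) and Theorem \ref{Weyl}(a).
\end{proof}

By (c) the complex $\cL$ is perverse. The forgetful functor from Hodge modules to perverse sheaves is faithful, so $\g$ acts on the Hodge module $\cL$. Write
\[
\cL=\bigoplus_\lambda L(\lambda)\otimes\cI_\lambda .
\]
Parts (a) and (c) imply that
\begin{equation}\label{Stalks}
j_\mu^*\cI_\lambda\text{ is an iterated extension of the }\one\sh r,\text{ each taken }[W(\mu)_r:L(\lambda)]\text{ times.}
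\end{equation}

\subsection{Tensor product varieties and multiplicity varieties}\label{TS}
Let $D=D^1\oplus\dots\oplus D^n$, and put $\mathbf D^k=D^1\oplus\dots\oplus D^k$. Let $Z^+\subset Z_d$ be the closed set where all path operators preserve the flag $\mathbf D$. Let $\kappa:Z^+\to\prod_kZ_{d^k}$ be the passage to the subquotients. Put $B=\prod_kZ^{\mu^k}_{d^k}$. The varieties of \cite[2.6, A.2]{M1} are
\[
\fT=\pi^{-1}\kappa^{-1}(B),\qquad\fS(\mu^0)=Z_d^{\mu^0}\cap\kappa^{-1}(B),\qquad\fT(\mu^0)=\pi^{-1}\fS(\mu^0).
\]
By \cite[2.8, 2.13]{M1}, the parts of $\fT$ and $\fT(\mu^0)$ lying in $\fM^\nu_d$ are empty or have pure dimension $\delta(d,\nu)+\frac12\dim B$. The same is true of $\fS(\mu^0)$, with $\nu=\mu^0$.

For $G\in\cD(B)$, let $\Theta G\in\cD(Z_d)$ be the extension of $\kappa^*G$ by zero. The dimension formulas give, with $j=j_{\mu^0}$,
\begin{equation}\label{Dictionary}
\begin{gathered}
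\sH(\fT)=\Phi(\Theta\one),\qquad\sH(\fT(\mu^0))=\Phi(j_!j^*\Theta\one),\\
\sH(\fS(\mu^0))=\sH(j^*\Theta\one,\one).
\end{gathered}
\end{equation}

Let $\C^*$ act on $D^k$ with weight $c_k$, where $c_1>\dots>c_n$ (cf.\ \cite{N3}). This action preserves the symplectic form, and its fixed locus in $\fM_d$ is $\prod_k\fM_{d^k}$. The normal bundle of the fixed locus is the sum of its attracting part $\cN^+$ and the dual repelling part $\cN^-$.

A point $M$ has a limit if and only if $\pi(M)\in Z^+$. The limit is the associated graded of $M$ for the filtration by the subobjects generated by the $\mathbf D^k$. So $\fT$ is the attracting set of $\mathfrak F=\prod_k\fM(d^k,\mu^k)$.

The variety $\mathfrak F$ is a disjoint union of parts indexed by the weights $\bnu=(\nu^1,\dots,\nu^n)$ of the factors. Accordingly $\fT$ is a union of \emph{cells}, each an affine bundle of rank $\operatorname{rank}\cN^+$ over one part. The dimension of the subobject generated by $\mathbf D^k$ is semicontinuous. Hence the cells can be ordered so that the initial unions are closed. Together with Proposition \ref{Second}(c) this shows that
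\begin{equation}\label{Unipotent}
\kappa_!(\cL|_{\kappa^{-1}B})\text{ is an iterated extension of complexes }\one_B\sh r.
\end{equation}

\subsection{The homological form of the first bijection}\label{First}
Put $A=A_{\mu^1}\otimes\dots\otimes A_{\mu^n}$. This ring maps to $H^\bullet(B)$ by $\chi$.

\begin{proposition}
For $G\in\cD(B)$ there is a natural isomorphism of $\g[t]$-modules
\[
\bigl(\WW(\mu^1)\otimes\dots\otimes\WW(\mu^n)\bigr)\otimes_A\sH(G,\one)\to\Phi(\Theta G).
\]
It preserves $l$, the degree and the Hodge structures.
\end{proposition}

\begin{proof}
\emph{Step 1: a localization map.} Let $H=\bigoplus_\bnu H^\bnu$ be the Borel--Moore homology of $\mathfrak F$. Let $\widehat H$ be the equivariant Borel--Moore homology of $\fT$, a module over $H^\bullet_{\C^*}(pt)=\Q[a]$. Define
\[
\rho:\widehat H\to H[a^{\pm1}]
\]
as the restriction with supports to the fixed locus of $\fM_d$, divided by the equivariant Euler class $e(\cN^-)$.

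The same map is defined for each initial union of cells, compatibly with push-forward. By the self-intersection formula, its component at the last cell is the restriction to that cell followed by the Thom isomorphism with $H^\bnu[a]$. By induction on the number of cells, the push-forward maps and $\rho$ are injective. So $\widehat H$ has a filtration with subquotients $H^\bnu[a]$, and $\rho$ is unitriangular. In particular $\widehat H$ is free and $\widehat H/a\widehat H=H^{BM}(\fT)$. Moreover, if the image of $\rho$ contains $H[a]$, then it equals $H[a]$.

\emph{Step 2: the operators.} The fixed locus of a Hecke correspondence $\fP$ is the disjoint union, over $k$, of the Hecke correspondences in the $k$-th factor times the diagonals in the other factors. On the $k$-th part $c_1(\mathcal E)$ restricts to $c_1(\mathcal E)+c_ka$. By the localization formula, $\rho$ transforms the operator given by $\fP$ into the operator given by the fixed locus with the extra factor
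\[
\phi=e(\cN_1^-)\,e(\cN_2^+)/e(\cN_\fP).
\]
Here $\cN_1$, $\cN_2$ and $\cN_\fP$ are the normal bundles of the fixed loci in the source, in the target and in $\fP$.

Since $\fP$ is Lagrangian, $\cN_\fP+\cN_\fP^*=\cN_1+\cN_2$ in equivariant $K$-theory. Hence $\phi^2=\pm1$. But $\phi$ is locally a rational number plus a nilpotent element, so $\phi=\pm1$. The sign is determined by the weights of the three bundles, hence by $i$, $k$, $\bnu$ and the direction. Thus, for $x=e_i$ or $f_i$ and a polynomial $\psi$,
\begin{equation}\label{Coproduct}
\rho\circ x\psi(t)=\sum_kx^{(k)}[\psi(t+c_ka)]\circ\rho .
\end{equation}
Here $x^{(k)}[\psi]$ is the action of $x\psi(t)$ on the $k$-th tensor factor of $H$, multiplied on each $H^\bnu$ by a sign independent of $\psi$.

\emph{Step 3: the image of $\rho$ is $H[a]$.} Use induction on $n$, the case $n=1$ being trivial. Let $\fT'$, $H'$ and $\rho'$ refer to $D^2\oplus\dots\oplus D^n$, and write $H=H_1\otimes H'$.

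The cells with $\nu^1=\mu^1$ form a closed subset of $\fT$, since on them the subobject generated by $D^1$ has the least possible dimension. This subset is the attracting set of $Z^{\mu^1}_{d^1}\times\fT'$ for the torus scaling $D^1$ alone, so it is an affine bundle over that product. By the self-intersection formula, $\rho$ sends the pull-back of a class $\gamma\otimes\gamma'$ to $\gamma\otimes\rho'(\gamma')$. So the image of $\rho$ contains $H_1^{\mu^1}\otimes H'[a]$.

Suppose that the image contains $H_1^\nu\otimes H'[a]$. Apply \eqref{Coproduct} to $f_i(t-c_1a)^r$. The terms with $k>1$ preserve this subspace. Hence the image contains $(f_it^rH_1^\nu)\otimes H'[a]$. By Proposition \ref{Second}(c) the operators $f_it^r$ generate $H_1$ from $H_1^{\mu^1}$. So the image contains $H[a]$, and therefore equals it.

Setting $a=0$ now gives an isomorphism $H^{BM}(\fT)\cong H$ under which $xt^r$ acts as $\sum_kx^{(k)}[t^r]$. By construction it is $H^\bullet(B)$-linear, and it respects the Hodge structures with the normalization of \ref{IntroTheorem}.

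\emph{Step 4: removing the signs.} Set $a=1$ in \eqref{Coproduct}. This gives an action of $\g[t]$ on $H$. For large $m$ it kills $\g\otimes\prod_k(t-c_k)^m\Q[t]$. By the Chinese remainder theorem, the operators $x^{(k)}[t^r]$ therefore define $n$ commuting actions of $\g[t]$.

On the top part $H^{(\mu^1,\dots,\mu^n)}=H^\bullet(B)$, the element $h_it^r$ of the $k$-th copy acts as $\pm\chi(h_it^r)$, with a sign independent of $r$. Highest weights of finite dimensional modules are dominant, so the sign is $+1$ if $\mu^k(h_i)\neq0$. Otherwise $\chi(h_it^r)=0$. Consequently there is a homomorphism
\[
\bigl(\WW(\mu^1)\otimes\dots\otimes\WW(\mu^n)\bigr)\otimes_AH^\bullet(B)\to H .
\]
Up to signs, it maps the monomial basis to the $H^\bullet(B)$-basis of Proposition \ref{Second}(c). So it is an isomorphism. This proves the proposition for $G=\one$.

\emph{Step 5: arbitrary $G$.} The map of the proposition is defined from the case $G=\one$ by composition. By adjunction $\Phi(\Theta G)=\sH(G,\mathcal R)$, where $\mathcal R$ is the Verdier dual of the complex in \eqref{Unipotent}. The monomial basis defines a morphism $\bigoplus\one\sh{-r}\to\mathcal R$, and it suffices to show that its cone is zero.

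By Step 4 the cone has no hypercohomology. By \eqref{Unipotent} its cohomology sheaves are unipotent local systems. The lowest nonzero one would have a nonzero global section, and this would give a nonzero hypercohomology class. So the cone is zero.
\end{proof}

\begin{remark}
In degree zero, $\rho$ is unitriangular in the bases of irreducible components, and its diagonal is $\alpha_n$. Likewise Proposition \ref{Second}(d) for $G=j^*\Theta\one$ becomes in degree zero the linear extension of $\beta_n^{-1}$.
\end{remark}

\section{Stabilization and the homology of multiplicity varieties}\label{SStab}

In \ref{StableStrata}--\ref{Towers} all weights belong to one coset of the root lattice.

\subsection{Stable cohomology of the strata}\label{StableStrata}
\begin{proposition}
Fix $\mu$ and $N\ge0$. For large $d$ the maps of \ref{Second} give
\[
\sH(Z_d^\mu)\equiv_NA_\mu,\qquad\Phi(\Delta_\mu)\equiv_N\WW(\mu).
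\]
\end{proposition}

\begin{proof}
Put $N'=N+\epsilon(\mu)$. Take $d\ge\mu$ so large that $\VV$ and $W(d)^\vee\sh{\epsilon(d)}$ agree in degrees $\le N'$. Let $U_\nu$ be the union of the strata $Z_d^\lambda$ with $\lambda\preceq\nu$. It is open. Put $K_\nu=\Q_{U_\nu}\sh{\epsilon(d)}$. It will be shown by descending induction that
\begin{equation}\label{Induction}
\Phi(K_\nu)\equiv_{N'}\VV/\VV_{\succ\nu}.
\end{equation}
If $\nu\succeq d$ and $\epsilon(\nu)>N'$, this follows from Propositions \ref{Second}(b) and \ref{LevelOne}.

Assume \eqref{Induction}, and let $\nu^-$ be the predecessor of $\nu$. There is a distinguished triangle
\[
K_{\nu^-}\to K_\nu\to\Delta_\nu\sh{\epsilon(\nu)}\to .
\]
Here $\Delta_\nu=0$ if $\nu\not\le d$, and $K_{\nu^-}=0$ if $\nu=\varpi$. The support of $\cL^\nu$ does not meet $U_{\nu^-}$, so $\Phi(K_{\nu^-})^\nu=0$. Hence the map
\[
g:\Phi(\Delta_\nu)\sh{\epsilon(\nu)}\to\Phi(K_\nu)
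\]
is bijective on the weight space $\nu$.

By \eqref{Induction} and Proposition \ref{LevelOne}(b), this weight space is $\equiv_{N'}A_\nu\sh{\epsilon(\nu)}$. Proposition \ref{Second}(d) now gives
\[
\Phi(\Delta_\nu)\sh{\epsilon(\nu)}\equiv_{N'}\WW(\nu)\sh{\epsilon(\nu)}.
\]
The map $g$ sends the generator to a generator of $\VV_{\succeq\nu}/\VV_{\succ\nu}\cong\WW(\nu)\sh{\epsilon(\nu)}$. So in degrees $\le N'$ it is injective, with this submodule as its image. The long exact sequence gives \eqref{Induction} for $\nu^-$. For $\nu=\mu$ the last display is the proposition.
\end{proof}

\subsection{Stable extension groups}\label{StableExt}
The tautological map $L(\lambda)\to\Hom^0(\cI_\lambda,\cL)$ extends to a homomorphism $P(\lambda)\to\Phi(\cI_\lambda)$. For any $K$, restriction to $Z_d^\mu$ gives a map $\Phi(K)^\mu\to\sH(j_\mu^*K,\one)$. Since $j_\mu^*\cL^\nu=0$ for $\nu>\mu$, it induces an $A_\mu$-linear map
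\[
T_\mu\Phi(K)\to\sH(j_\mu^*K,\one).
\]

\begin{proposition}
Fix $\lambda$, $\mu$ and $N\geq 0$. For large $d$ these maps give
\begin{enumerate}
\item $\sH(j_\mu^*\cI_\lambda,\one)\equiv_NT_\mu P(\lambda)$;
\item $\Phi(\cI_\lambda)\equiv_NP(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All statements in this proof refer to degrees $\le N$.

(a) By \eqref{Stalks} and Proposition \ref{StableStrata}, the left side is concentrated in $l=0$ and is of Tate type. It has the same graded dimension as $T_\mu P(\lambda)=\Hom_\g(L(\lambda),\WW(\mu))$. So it is enough to prove surjectivity.

By Proposition \ref{Second}(c), each element of $\sH(j_\mu^*\cL,\one)$ has the form $\sum_b\eta_b\circ\sigma(\mathsf f_b)$ with $\eta_b\in\sH(Z^\mu_d)$. By Proposition \ref{StableStrata} the $\eta_b$ come from $U(\mathfrak h[t])$. A nonzero vector $v\in L(\lambda)$ embeds $\cI_\lambda$ into $\cL$ as a direct summand. So each element of $\sH(j_\mu^*\cI_\lambda,\one)$ is the image of the component of weight $\mu$ of some vector $\sum_b\eta_b\sigma(\mathsf f_b)v\in P(\lambda)$.

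(b) By \eqref{Stalks}, $\cI_\lambda$ is an iterated extension of the $\Delta_\nu\sh r$, each taken $[W(\nu)_r:L(\lambda)]$ times. The terms with $r>N$ do not contribute, because $\Phi(\Delta_\nu)$ lives in degrees $\ge0$. By Theorem \ref{Weyl}(b), the other terms have $\nu$ in the finite set $\Sigma$ of dominant weights of $P(\lambda)$ in degrees $\le N$.

Take $d$ so large that Proposition \ref{StableStrata} and part (a) hold for all $\nu\in\Sigma$. Then the long exact sequences of the extension break into short ones. By Theorem \ref{Weyl}(b), $\Phi(\cI_\lambda)$ has the same graded character as $P(\lambda)$.

Suppose that the cokernel $C$ of $P(\lambda)\to\Phi(\cI_\lambda)$ is nonzero. Let $\nu\in\Sigma$ be its last dominant weight in the order $\preceq$. The kernel of the surjection $\Phi(\cI_\lambda)\to\Phi((\cI_\lambda)_{U_\nu})$ is generated by weight spaces with weights $\succ\nu$, so it maps to zero in $C$. Thus $C^\nu$ is a quotient of
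\[
\Phi((\cI_\lambda)_{U_\nu})^\nu=\sH(j_\nu^*\cI_\lambda,\one).
\]
By (a), $P(\lambda)^\nu$ maps onto this space. Hence $C^\nu=0$, a contradiction.
\end{proof}

\subsection{Towers}\label{Towers}
A \emph{tower} on $K\in\cD(X)$ is a finite sequence of distinguished triangles
\[
K^m\to F^m\to K^{m+1}\to
\]
that starts with $K^0=K$ and ends with a zero object. The composites $F^m\to F^{m+1}$ form a complex $F^\bullet$. If, for given $K'$ and $s$, the groups $\sH_l(F^m,K')_s$ vanish for all $m$ and all $l\ne0$, then the spectral sequence of the tower gives
\begin{equation}\label{Degenerate}
\sH_l(K,K')_s=H_l\bigl(\sH_0(F^\bullet,K')_s\bigr).
\end{equation}

Triangulated functors take towers to towers. A tower can be represented by a filtered complex of Hodge modules with subquotients $F^m[-m]$. Therefore towers $F_1^\bullet$ on $K_1$ and $F_2^\bullet$ on $K_2$ give a tower on $K_1\boxtimes K_2$, whose complex is the total complex of $F_1^\bullet\boxtimes F_2^\bullet$.

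For a finite sum $P=\bigoplus P(\lambda)\sh r$ put $\cI(P)=\bigoplus\cI_\lambda\sh r$. On the underlying constructible complexes this is the contravariant functor $\Hom_{\g[t]}(-,\cL)$, and there is a natural map $P\to\Phi(\cI(P))$.

Let $M$ be a module living in degrees $\ge0$, with minimal resolution $Q_\bullet$. Fix $N\geq 0$ and $\mu$. Let $Q'_\bullet\subset Q_\bullet$ be the subcomplex generated in degrees $\le N$. Each $Q'_m$ is a finite sum as above, and $Q'_m=0$ for $m>N$.

\begin{proposition}
Let $d$ be large, depending only on $M$, $N$ and $\mu$. Then every $K\in\cD(Z_d)$ with $\Phi(K)\equiv_NM$ has a tower with terms $F^0,\dots,F^{N+1}$ such that
\begin{enumerate}
\item $F^m=\cI(Q'_m)$ for $m\le N$, and on the underlying constructible complexes the maps between these terms are induced by the differential of $Q'_\bullet$;
\item $\Phi(F^\bullet)\equiv_NQ_\bullet$ and $\sH(j_\mu^*F^\bullet,\one)\equiv_NT_\mu Q_\bullet$.
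\end{enumerate}
\end{proposition}

\begin{proof}
Take $d$ so large that Proposition \ref{StableExt} holds for all $\lambda$ occurring in $Q'_\bullet$. Put $\Omega_0=M$ and $\Omega_{m+1}=\ker(Q_m\to\Omega_m)$.

Suppose that $K^m$ has been constructed, with $m\le N$ and $\Phi(K^m)\equiv_N\Omega_m$. On a summand $P(\lambda)\sh r$ of $Q'_m$, the map to $\Omega_m$ is given by an element of
\[
\Hom_\g\bigl(L(\lambda),\sH_0(K^m,\cL)_r\bigr)=\sH_0(K^m,\cI_\lambda)_r .
\]
By \ref{Weights} this element comes from a morphism $K^m\to\cI_\lambda\sh r$. These morphisms together give $K^m\to F^m=\cI(Q'_m)$. In degrees $\le N$ the induced map on $\Phi$ is the surjection $Q_m\to\Omega_m$. So the cone $K^{m+1}$ satisfies $\Phi(K^{m+1})\equiv_N\Omega_{m+1}$.

Finally put $F^{N+1}=K^{N+1}$. Then $\Phi(F^{N+1})\equiv_N0$, because $\Omega_{N+1}$ lives in degrees $>N$.

The components of $F^m\to F^{m+1}$, for $m<N$, have the required images in the groups $\sH_0(F^m,\cI_\lambda)_r$. These images determine them, which proves (a).

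In (b) it only remains to check that $\sH(j_\mu^*F,\one)\equiv_N0$ for $F=F^{N+1}$. Suppose that $\Phi(F_{U_\nu})\equiv_N0$, which is true when $U_\nu=Z_d$. Taking the weight space $\nu$ gives $\sH(j_\nu^*F,\one)\equiv_N0$. By Proposition \ref{Second}(d), $\Phi(F_{Z^\nu_d})\equiv_N0$, and hence $\Phi(F_{U_{\nu^-}})\equiv_N0$. Descending induction completes the proof.
\end{proof}

\subsection{Restriction to a stratum}\label{Resolution}
From now on $d$ is arbitrary.

\begin{theorem}
Let $\mu\le d$ be dominant.
\begin{enumerate}
\item The complex $\Delta_\mu$ has a tower whose terms are sums of complexes $\cI_\lambda\sh r$, for some admissible action.
\item There is an admissible action on $\cL_d$ with the following property. Let $G\in\cD(Z_d)$ have a tower $E^\bullet$ with $\Phi(E^\bullet)\equiv_NX_\bullet$, where $X_\bullet$ is a complex of modules. Then for $s\le N$ and all $l$ the group $\sH_l(j_\mu^*G,\one)_s$ has type $(s,s)$, and
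\[
\sH_l(j_\mu^*G,\one)_s\cong\Tor_l(\WW(\mu),X_\bullet)_s .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_\bullet$ be the minimal resolution of $\WW(\mu)$. By \ref{Weyl} there is an $N_0$ such that all its summands $P(\lambda)\sh r$ with $\lambda\le d$ have $r\le N_0$. Take $d+u$ large, and apply Propositions \ref{StableStrata} and \ref{Towers}, with the bound $N_0$, to the complex $\Delta_\mu$ on $Z_{d+u}$. Apply $\iota^*\sh{-c}$ to the resulting tower. By Proposition \ref{Summand} this gives a tower $(K^m,F^m)$ on the complex $\Delta_\mu$ on $Z_d$, with $F^m=\cI(P'_m)$ for $m\le N_0$.

Define $\Phi$ on $Z_d$ by the transpose of the restricted action. For every $E\in\cD(Z_d)$ and $m\le N_0$ one then has
\begin{equation}\label{Tensor}
\sH(E,\mathbb DF^m)=P'_m\otimes_{\g[t]}\Phi(E)=P_m\otimes_{\g[t]}\Phi(E),
\end{equation}
compatibly with the differentials. The second equality holds because all weights of $\Phi(E)$ are $\le d$. For the same reason $P_m\otimes_{\g[t]}\Phi(E)=0$ for $m>N_0$.

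To prove (a) it remains to show that $K^{N_0+1}=0$. Let $z\in Z_d^\nu$, and put $\Psi(K)=\sH(\Q_z,\mathbb DK)$. This is the dual of the graded cohomology of the stalk $K_z$. The sequence
\[
0\to\Psi(F^{N_0})\to\dots\to\Psi(F^0)\to\Psi(\Delta_\mu)\to0
\]
is concentrated in $l=0$. By \eqref{Tensor} and Proposition \ref{Second}(a), the terms $\Psi(F^m)$ form a shift of the complex $P_\bullet\otimes_{\g[t]}W(\nu)$.

If $\nu\ne\mu$, the sequence is exact by Theorem \ref{Weyl}(c). If $\nu=\mu$, it is exact by the same theorem, because the nonzero map $\Delta_\mu\to F^0=\cI_\mu$ on $Z_{d+u}$ is an isomorphism over the stratum $Z_{d+u}^\mu$. Induction along the triangles now identifies $\Psi(K^{m+1})$ with the kernel of the map leaving $\Psi(F^m)$. So $\Psi(K^{N_0+1})=0$ for all $z$, which proves (a).

For (b), let $\omega$ be the dualizing complex of the diagonal in $Z_d\times Z_d$. Then $\sH(E,\mathbb DK)=\sH(E\boxtimes K,\omega)$. In particular
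\[
\sH(j_\mu^*G,\one)=\sH(G\boxtimes\Delta_\mu,\omega).
\]
Apply \eqref{Degenerate} to the product of the two towers. By \eqref{Tensor} its hypothesis holds for $s\le N$. In these degrees the resulting complex consists of Tate structures and equals $P_\bullet\otimes_{\g[t]}X_\bullet$.
\end{proof}

\subsection{Adding a summand to one factor}\label{Move}
Fix $\mu^0$. For smooth connected subvarieties $B^k\subset Z^{\mu^k}_{d^k}$ put
\begin{gather*}
\fS(B^1,\dots,B^n)=Z_d^{\mu^0}\cap\kappa^{-1}(B^1\times\dots\times B^n),\\
h(B^1,\dots,B^n)=R\Gamma_c\bigl(\fS(B^1,\dots,B^n)\bigr)\Bigl\langle\delta(d,\mu^0)+\sum_k\bigl(\dim B^k-\delta(d^k,\mu^k)\bigr)\Bigr\rangle .
\end{gather*}

\begin{proposition}
Let $y\in Z^0_u$, and let $\iota:Z_{d^k}\to Z_{d^k+u}$ be the embedding of \ref{Summand}. Then $h(\dots,\iota B^k,\dots)\cong h(\dots,B^k,\dots)$.
\end{proposition}

\begin{proof}
First consider two factors $Z_{d'}$ and $Z_u$, taken in either order. A point of $\kappa^{-1}(Z^\mu_{d'}\times y)$ is represented by a stable and $\ast$-stable datum $M$. By \ref{TS}, $M$ is an extension of $R$ and a stable datum $M_1$ over $Z^\mu_{d'}$, in one of the two orders. By \eqref{Acyclic}, $\Hom(S_i,M_1)=\Hom(S_i,M)=0$. So $M_1$ has weight $\mu$, and so does $M$.

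Thus $\kappa^{-1}(Z^\mu_{d'}\times y)$ lies in the stratum $Z^\mu_{d'+u}$ and is a single cell. It is an affine bundle over $Z^\mu_{d'}$ with section $\iota$, of rank
\begin{equation}\label{Rank}
\delta(d'+u,\mu)-\delta(d',\mu)-\delta(u,0).
\end{equation}

Let $X_+$ and $X_-$ be the restrictions to $B^k$ of the bundles for the two orders. The maps $\kappa$ are transitive. So by \eqref{Rank}
\[
h(\dots,B^k,y,\dots)=h(\dots,X_+,\dots),\qquad h(\dots,y,B^k,\dots)=h(\dots,X_-,\dots).
\]
The right sides are computed by the compactly supported cohomology of $\kappa_!(\Delta_{\mu^0}|_{Z^+})$ over $B^1\times\dots\times X_\pm\times\dots\times B^n$. By Theorem \ref{Resolution}(a) and \eqref{Unipotent}, this complex has locally constant cohomology on each product of strata. The Thom isomorphism therefore identifies both right sides with $h(\dots,\iota B^k,\dots)$.

This argument applies to every factor, so $y$ can be moved to the first place:
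\[
h(\dots,\iota B^k,\dots)\cong h(y,B^1,\dots,B^n).
\]
By the first part of the proof with $d'=d$, the variety $\fS(y,B^1,\dots,B^n)$ is an affine bundle of rank \eqref{Rank} over $\fS(B^1,\dots,B^n)$. The proposition follows.
\end{proof}

\subsection{The main theorem}\label{Main}
\begin{theorem}
Let $\mu^k\le d^k$ for $k=1,\dots,n$, and $\mu^0\le d=\sum_kd^k$, be dominant weights. Put $\cW=\bigotimes_k\cW(d^k,\mu^k)$. For every $l$ there are degree preserving isomorphisms
\begin{enumerate}
\item $\sH_l(\fT)\cong H_l(\cW)$ of $\g[t]$-modules;
\item $\sH_l(\fT(\mu^0))\cong\WW(\mu^0)\otimes_{A_{\mu^0}}\sH_l(\fS(\mu^0))$ of $\g[t]$-modules;
\item $\sH_l(\fS(\mu^0))\cong\Tor_l(\WW(\mu^0),\cW)$.
\end{enumerate}
On each left side, the part of degree $s$ has Hodge type $(s-m,s-m)$, where $m$ is the dimension of the variety in question. In particular it vanishes unless $s$ is an integer.
\end{theorem}

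\begin{proof}
Part (b) follows from \eqref{Dictionary} and Proposition \ref{Second}(d).

Fix $N\geq 0$. For each $k$ the module $M_k=W(d^k)^\vee\sh{\epsilon(d^k)}$ lives in degrees $\ge0$. Choose an embedding $\iota:Z_{d^k}\to Z_{\bar d^k}$, with $\bar d^k=d^k+u^k$ so large that Proposition \ref{Towers} applies to $M_k$, $N$ and $\mu^k$. Put
\[
K_k=\iota_*\Q\sh{\epsilon(d^k)-\delta(\bar d^k,d^k)},\qquad G_k=j_{\mu^k}^*K_k .
\]
By Propositions \ref{Summand} and \ref{Second}(b), $\Phi(K_k)\equiv_NM_k$. Restrict the tower of Proposition \ref{Towers} to the stratum. This gives a tower $E_k^\bullet$ on $G_k$ with
\begin{equation}\label{Factor}
\WW(\mu^k)\otimes_{A_{\mu^k}}\sH(E_k^\bullet,\one)\equiv_N\cW(d^k,\mu^k)\sh{\epsilon(\mu^k)}.
\end{equation}

By Proposition \ref{Summand}, $\Phi(j_!G_k)=\sH(\fM(d^k,\mu^k))\sh{\epsilon(\mu^k)}$. The isomorphism class of this module does not depend on the admissible action, by \ref{Second}. By Proposition \ref{Second}(d), \eqref{Factor} and \eqref{Degenerate}, it agrees in degrees $\le N$ with the homology of the right side of \eqref{Factor}, and it is of Tate type there. It is finite dimensional and $N$ is arbitrary. Hence
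\begin{equation}\label{OneFactor}
\sH_l(\fM(d^k,\mu^k))\cong H_l(\cW(d^k,\mu^k)).
\end{equation}
Propositions \ref{First} and \ref{Second}(d) give $\sH(\fT)\cong\bigotimes_k\sH(\fM(d^k,\mu^k))$. The K\"unneth formula now gives (a).

To prove (c), put $\bar d=\sum_k\bar d^k$ and $\epsilon_0=\sum_k\epsilon(\mu^k)$. Use on $\cL_{\bar d}$ the action of Theorem \ref{Resolution}(b) for the weight $\mu^0$. Consider
\[
G=\Theta(G_1\boxtimes\dots\boxtimes G_n)\in\cD(Z_{\bar d}).
\]
It has the tower $E^\bullet=\Theta(E_1^\bullet\boxtimes\dots\boxtimes E_n^\bullet)$. All terms in \eqref{Factor} live in degrees $\ge0$. So Proposition \ref{First} gives $\Phi(E^\bullet)\equiv_N\cW\sh{\epsilon_0}$. By Theorem \ref{Resolution}(b), in degrees $\le N$ the group $\sH_l(j_{\mu^0}^*G,\one)$ is of Tate type, and
\[
\sH_l(j_{\mu^0}^*G,\one)\cong\Tor_l(\WW(\mu^0),\cW)\sh{\epsilon_0}.
\]

It remains to identify the left side. Put $B^k=Z^{\mu^k}_{d^k}$. Then
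\[
G_k=\Q_{\iota B^k}\sh{\dim B^k-\delta(\bar d^k,\mu^k)+\epsilon(\mu^k)}.
\]
So $\Hom^\bullet(j_{\mu^0}^*G,\one)$ is dual to the cohomology of $h(\iota B^1,\dots,\iota B^n)\sh{\epsilon_0}$. By Proposition \ref{Move} this complex is isomorphic to $h(B^1,\dots,B^n)\sh{\epsilon_0}$. Hence the left side is $\sH_l(\fS(\mu^0))\sh{\epsilon_0}$, up to the Tate twist by the dimension. Since $N$ is arbitrary, (c) follows, and so does the statement on Hodge types.
\end{proof}

\subsection{Corollary}\label{Cor}
\begin{proposition}\indent\par
\begin{enumerate}
\item If $d^k=\mu^k$ for all $k$, then $\sH_l(\fS(\mu^0))\cong\Tor_l(\WW(\mu^0),\bigotimes_kW(\mu^k))$.
\item Fix $\mu^0,\dots,\mu^n$ and $s$. If all the $d^k$ are large, then
\[
\sH_l(\fS(\mu^0))_s\cong\Tor_l\bigl(\WW(\mu^0),\textstyle\bigotimes_k\WW(\mu^k)\bigr)_s .
\]
\item For all dominant $\mu\le d$,
\[
\gr^W_{2s}H^{2s-l}(Z^\mu_d)\cong\Tor_l(\WW(\mu),W(d)^\vee)_{s-\delta(d,\mu)} .
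\]
\item The mixed Hodge numbers of $\fS(\mu^0)$ do not depend on the order of the pairs $(d^k,\mu^k)$.
\item The part of degree zero of Theorem \ref{Main}(c) is the formula \eqref{Malkin}.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \ref{Complexes}, and (d) is clear. Part (c) is Theorem \ref{Resolution}(b) for $G=\Q_{Z_d}$, with the tower consisting of one term.

By \eqref{OneFactor} and Proposition \ref{Second}(d), the homology of $\cW(d,\mu)$ is $\WW(\mu)\otimes_{A_\mu}\sH(Z_d^\mu)$. It lives in degrees $\ge0$, so $\cW(d,\mu)$ may be replaced by its subcomplex of degrees $\ge0$. For large $d$ this homology agrees with $\WW(\mu)$ in degrees $\le s$, by Proposition \ref{StableStrata}. This gives (b).

For any $d$ the homology in degree $0$ is $L(\mu)$, placed in $l=0$. The part of degree $0$ of the minimal resolution of $\WW(\mu^0)$ is $L(\mu^0)$. Hence $\Tor_0(\WW(\mu^0),\cW)_0=\Hom_\g(L(\mu^0),\bigotimes_kL(\mu^k))$, which gives (e).
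\end{proof}

\appendix

\section{Intersection complexes and an example}

\subsection{Extensions between intersection complexes}
By Proposition \ref{Second}(c) and \eqref{Stalks}, the semisimple perverse sheaf $\cI_\lambda$ is the intersection complex of the closure of $Z^\lambda_d$. These are the perverse sheaves that the Appendix of \cite{M1} proposes to relate to representations. For large $d$ their extensions recover the current algebra.

\begin{proposition}
Fix $\lambda$, $\mu$ and $m$. For large $d$ the group $\Hom^m(\cI_\lambda,\cI_\mu)$ vanishes if $m$ is odd. If $m=2s$, it is isomorphic to
\[
\Hom_\g\bigl(L(\mu),\,U(t\g[t])_s\otimes L(\lambda)\bigr).
\]
\end{proposition}

\begin{proof}
The weights of $H^m(Z^\nu_d)$ are at most $2m$. By \eqref{Stalks} and Proposition \ref{Second}(c), the same is true of $\Hom^m(\cI_\lambda,\cL)$. So Proposition \ref{StableExt}(b) with $N\ge m$ computes the whole group.
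\end{proof}

\subsection{An example for $\mathfrak{sl}_2$}
Let $\g=\mathfrak{sl}_2$, let $n=2v$, and take $d^k=\mu^k=1$ and $\mu^0=0$. Then $\fS(0)$ is the variety of strictly upper triangular $n\times n$ matrices of rank $v$ and square zero (cf.\ \cite[3.7]{M1}). It has dimension $v^2$.

Here $\WW(0)=\Q$ and $W(1)=L(1)$. By \cite{GL}, $H_l(t\,\mathfrak{sl}_2[t])$ is $L(2l)$, placed in degree $l(l+1)/2$. So by Proposition \ref{Cor}(a) the space $\sH_l(\fS(0))$ lives in this single degree, and its dimension is $[L(1)^{\otimes n}:L(2l)]$. The nonzero Betti numbers are therefore
\[
\dim H^{BM}_{2v^2-l^2}(\fS(0))=\binom{2v}{v-l}-\binom{2v}{v-l-1},\qquad0\le l\le v .
\]
For $l=0$ this is the Catalan number given by \eqref{Malkin}.

\end{document}
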